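\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1}.}{\hfill $\square$\par\medskip}

\title{On singular equations and $p$-adic congruence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Freiheitssatz for one-relator products with no restriction on the length of the relator: both factors embed provided that the two projections of the relator survive in $p$-adic congruence groups. As an application, every finitely generated linear group in characteristic $0$ has a subgroup of finite index over which a singular equation of any length is solvable whenever the products of its highest and of its lowest coefficients are non-trivial.
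\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a group and let $w\in A*\<t\>$. The equation $w=1$ is {\em solvable} over $A$ if some group containing $A$ has an element which satisfies it when put in place of $t$. This happens exactly when $A$ injects into $(A*\<t\>)/N(w)$, where $N(w)$ is the normal closure of $w$. The equation is {\em singular} if the exponent sum of $t$ in $w$ is $0$.

More generally, a {\em one-relator product} $(A*B)/N(w)$ satisfies the {\em Freiheitssatz} if both $A$ and $B$ inject into it. The method of Magnus \cite{Mag} reduces the solvability of a singular equation to two statements of this kind. The main open problems are Levin's conjecture \cite{Lev}, that every non-constant equation over a torsion-free group is solvable, and the corresponding Freiheitssatz for torsion-free factors.

Non-singular equations are now well understood. After the theorems of Levin \cite{Lev}, Gerstenhaber and Rothaus \cite{GR} and Klyachko \cite{Kl}, a recent preprint \cite{OA} proves that they are solvable over every group. For singular equations the known results restrict either the groups or the relator. The Freiheitssatz holds for locally indicable factors \cite{Br,Ho,Sh}, and more generally for left-orderable factors, by a theorem of Chen and Lodha \cite{CL} (see also \cite{GMW}). For arbitrary torsion-free factors it holds when the relator has syllable length at most $6$ \cite{BH}, or at most $8$ by the theorem of Edjvet and Howie \cite{EH}. Longer relators can be treated under small cancellation or weight conditions. These results leave most long relators over, say, a congruence subgroup of $\SL_3(\Z)$ to be examined one at a time, since such a group has finite abelianisation and is not left-orderable \cite{Wi}.

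Here we give a criterion which applies to these groups and depends only on the image of the relator in $A\times B$. For a prime $p$, put $q=p$ if $p$ is odd and $q=4$ if $p=2$, and let
$$\Gamma_n(p)=\{g\in\GL_n(\Z_p) : g\equiv 1 \bmod q\}.$$
Call an element of a group {\em $p$-visible} if it has non-trivial image under some homomorphism from that group to some $\Gamma_n(p)$. Call a group {\em residually $p$-congruence} if all its non-trivial elements are $p$-visible.

\begin{thm}\label{main}
Let $A,B$ be groups and let
$$w=a_1b_1\cdots a_kb_k\in A*B \qquad (a_i\in A,\ b_i\in B).$$
Suppose that, for some prime $p$, the element $\alpha=a_1\cdots a_k$ is $p$-visible in $\<a_1,\dots,a_k\>$ and the element $\beta=b_1\cdots b_k$ is $p$-visible in $\<b_1,\dots,b_k\>$. Then $A$ and $B$ both inject into $G=(A*B)/N(w)$.
\end{thm}

For arbitrary $A$ and $B$, the last step of the proof uses the theorem of \cite{OA}, which to our knowledge has not yet been refereed. When $A$ and $B$ are residually finite, the classical theorem of \cite{GR} is enough. In particular, none of our statements about residually $p$-congruence groups depends on \cite{OA}.

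If $\alpha$ and $\beta$ have infinite order in the relevant abelianisations, then they are $p$-visible for every $p$, and in that case the conclusion can be deduced directly from the solvability of non-singular equations. The point of Theorem \ref{main} is that it also applies when the abelianisations are finite. Its first consequence concerns all relators.

\begin{cor}\label{c1}
Let $A,B$ be residually $p$-congruence groups and let $w\in A*B$ have image $(\alpha,\beta)$ in $A\times B$. Then at least one of $A,B$ injects into $(A*B)/N(w)$, and both do unless exactly one of $\alpha,\beta$ is trivial.
\end{cor}

Now consider a singular equation
\begin{equation}\label{sing}
w=a_1t^{m(1)}\cdots a_kt^{m(k)}=1, \qquad m(i)\ne0,\quad \sum_i m(i)=0 .
\end{equation}
The {\em level} of $a_i$ is $m(1)+\cdots+m(i-1)$. The coefficients of greatest level are the {\em highest} coefficients, and their product, taken in the order in which they occur, is the {\em highest product}. The {\em lowest} coefficients and the {\em lowest product} are defined in the same way. The theorem of \cite{EH} solves \eqref{sing} over a torsion-free group when there are at most four highest and at most four lowest coefficients. The next result allows any number of each, and puts no condition on the other coefficients.

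\begin{cor}\label{c2}
Let $A$ be any group. Suppose that, for some prime $p$, the highest product of \eqref{sing} is $p$-visible in the group generated by the highest coefficients, and the lowest product is $p$-visible in the group generated by the lowest coefficients. Then \eqref{sing} is solvable over $A$.
\end{cor}

\begin{cor}\label{c3}
Every finitely generated linear group in characteristic $0$, and the automorphism group of every free group of finite rank, has a subgroup $A$ of finite index with the following property. Every singular equation over $A$ whose highest and lowest products are non-trivial is solvable. In $\GL_n(\Z)$ one may take for $A$ any principal congruence subgroup of level at least $3$.
\end{cor}

Thus over such a group, once the other coefficients are fixed, it is enough to avoid one value of one highest coefficient and one value of one lowest coefficient.

We do not prove Levin's conjecture, even for congruence subgroups, and Theorem \ref{main} does not contain the theorem of \cite{EH}. The case excluded in Corollary \ref{c1} is out of reach of our method. We solve the equation $w=1$ in a residually nilpotent group, whereas the relator $a[a,b]$ kills $a$ in every such group.

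The corollaries are deduced from Theorem \ref{main} in Section \ref{cors}. Section \ref{graded} proves a Freiheitssatz for a coproduct of two polynomial rings. Section \ref{cong} uses it to treat the case $A=B=\Gamma_n(p)$, and Section \ref{general} passes to arbitrary factors.

The idea is to place $A*B$ in a $p$-adic Banach algebra whose norm depends on a parameter, and to tune the parameter until the leading term of $w-1$ involves both factors. The norms come from Lazard \cite{Laz} and from Schneider and Teitelbaum \cite{ST}. Controlling a one-relator quotient by the leading term of its relator goes back to Labute \cite{Lab}, and Section \ref{graded} adapts his argument and Anick's strongly free sets \cite{An}. The covering argument of Section \ref{general} is due to Nitsche and Thom \cite{NT}, following Howie \cite{Ho}.

\section{Proof of Corollaries}\label{cors}

\begin{pfof}{Corollary \ref{c1}}
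If $\alpha=1$, the retraction $A*B\to A$ kills $w$, so $A$ injects into the quotient. Similarly $B$ injects if $\beta=1$. If $\alpha\ne1$ and $\beta\ne1$, apply Theorem \ref{main}.
\end{pfof}

\begin{pfof}{Corollary \ref{c2}}
We use Magnus rewriting, as in \cite{EH}. Let $\mu<M$ be the least and greatest levels, and put $A_j=t^jAt^{-j}$. Then $w$ is the product of the conjugates of the $a_i$ by the powers of $t$ given by their levels, so it is an element $w_0$ of $A_\mu*\cdots*A_M$. Put
$$H=(A_\mu*\cdots*A_M)/N(w_0),$$
and let $C_-=A_\mu*\cdots*A_{M-1}$ and $C_+=A_{\mu+1}*\cdots*A_M$.

Regard $H$ as a one-relator product of $C_-$ and $A_M$. The product of the letters from $A_M$ is the highest product. The letters from $C_-$ lie in $A'*A_{\mu+1}*\cdots*A_{M-1}$, where $A'\le A_\mu$ is generated by the lowest coefficients. The retraction of this group onto $A'$ carries their product to the lowest product. Hence Theorem \ref{main} applies, and $C_-$ injects into $H$. By symmetry so does $C_+$.

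It follows that $(A*\<t\>)/N(w)$ is an HNN extension of $H$ in which $t$ conjugates $C_-$ to $C_+$. It therefore contains $A_\mu$, and hence $A$.
\end{pfof}

\begin{pfof}{Corollary \ref{c3}}
By Corollary \ref{c2}, it suffices to find a residually $p$-congruence subgroup of finite index. A principal congruence subgroup of $\GL_n(\Z)$ of level at least $3$ lies in $\Gamma_n(p)$ for some $p$.

A finitely generated subring of a field of characteristic $0$ embeds in $\Z_p$ for some $p$ \cite{Ca}. So a finitely generated linear group in characteristic $0$ embeds in some $\GL_n(\Z_p)$, and we take its intersection with $\Gamma_n(p)$.

Finally let $F$ be free of rank $m$, and let $A$ be the kernel of $\Aut(F)\to\GL_m(\Z/q)$. Through the Magnus embedding, $A$ acts on the quotient of $\Z\<X_1,\dots,X_m\>$ by the monomials of degree greater than $c$, for each $c$. It preserves the filtration by degree and acts trivially modulo $q$ on each graded piece. After each monomial of degree $j$ is divided by $q^j$, the matrices of this action are congruent to $1$ modulo $q$. Since the Magnus embedding is injective, every non-trivial element of $A$ acts non-trivially for large $c$.
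\end{pfof}

\section{The Polynomial Case}\label{graded}

Let $\F$ be a field, let $P=\F[x_1,\dots,x_d]$ and $S=\F[y_1,\dots,y_d]$, and let $U=P*S$ be their coproduct as associative $\F$-algebras. Let $\fa$ and $\fb$ be the abelian Lie algebras spanned by the $x_i$ and by the $y_i$. Then $U$ is the enveloping algebra of the free product $L=\fa*\fb$, and we regard $L$ as a subspace of $U$. Let $\fn$ be the ideal of $L$ generated by $\fb$. A subscript $+$ denotes an augmentation ideal.

A basis of $U$ is given by $1$ and the alternating products of non-constant monomials from $P$ and $S$. Hence $U$ is free as a right module over each of $P$ and $S$, and sorting the basis by last factors gives
\begin{equation}\label{split}
U=\F\oplus UP_+\oplus US_+ .
\end{equation}
For $u\in U_+$ we write $u=u_P+u_S$ accordingly.

Call $r\in U_+$ {\em regular} if the ideal $I=UrU$ has the following properties.
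\begin{itemize}
\item[(R1)] Right multiplication by $r_P$ is injective on $U/I$.
\item[(R2)] $P\cap I=S\cap I=0$.
\item[(R3)] There is a subspace $W$ containing $1$ such that $U=W\oplus I$ and the map $W\otimes U\to I$, $\omega\otimes u\mapsto\omega ru$, is bijective.
\end{itemize}

\begin{lem}\label{homog}
Grade $U$ by giving each $x_i$ degree $1$ and each $y_i$ degree $D\ge1$. Let $r$ be homogeneous, and suppose that either
\begin{itemize}
\item[(i)] $r\in L$ and $r\notin\fa\cup\fb$; or
\item[(ii)] $r=a+y$, where $0\ne a\in P_+$ and $0\ne y\in\fb$.
\end{itemize}
Then $r$ is regular, and $W$ may be any graded complement of $I$.
\end{lem}

\begin{proof}
Put $\bar U=U/I$. We first prove (R1).

In case (i), $\bar U$ is the enveloping algebra of a quotient of $L$, so it has no zero divisors by the Poincar\'e--Birkhoff--Witt theorem. The same theorem gives $L\cap UP_+=\fa$ and $L\cap US_+=\fb$. Thus $r_P$ and $r_S$ are both non-zero, and $r_P$ is not a scalar multiple of $r$. These multiples are the only elements of $I$ in the degree of $r$. So $r_P\notin I$, and (R1) follows.

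In case (ii), the image $\zeta$ of $r_P=a$ equals that of $-y$, so it is central in $\bar U$. Therefore $\bar U$ is the coproduct of $P$ and $S$ as algebras over a polynomial ring $\F[\zeta]$, where $\zeta$ acts as $a$ on $P$ and as $-y$ on $S$. Each of $P,S$ is a graded torsion-free $\F[\zeta]$-module, hence free, with a basis containing $1$. Their coproduct is then free on $1$ and the alternating products of the other basis elements. Again (R1) follows.

By \eqref{split} there is an exact sequence of left $U$-modules
$$0\to U\to U/UP_+\oplus U/US_+\to\F\to0 .$$
Apply $\Tor^U(\bar U,-)$. Since $U$ is free over $P$ and over $S$, we obtain
$$\Tor_2^U(\bar U,\F)\cong\Tor_2^P(\bar U,\F)\oplus\Tor_2^S(\bar U,\F)$$
and an exact sequence of left $\bar U$-modules
$$0\to\Tor_1^P(\bar U,\F)\oplus\Tor_1^S(\bar U,\F)\to I/IU_+\xrightarrow{\ \partial\ }\bar U .$$
The module $I/IU_+=\Tor_1^U(\bar U,\F)$ is generated by the class of $r$, which $\partial$ sends to $\pm r_P$. By (R1), this module is free on the class of $r$, and $\partial$ is injective. Hence the two groups $\Tor_1$ on the left vanish.

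Over a connected graded algebra, a non-negatively graded module with $\Tor_1(-,\F)=0$ is free, and any minimal homogeneous generating set is a basis. So $\bar U$ is a non-zero free right module over $P$ and over $S$. This gives (R2). It also gives
$$\Tor_1^U(I,\F)=\Tor_2^U(\bar U,\F)=0,$$
so $I$ is a free right $U$-module. As $\omega\mapsto\omega r$ induces a bijection from $W$ to $I/IU_+$, we obtain (R3).
\end{proof}

\begin{lem}\label{inhomog}
If $r=a+z$, where $0\ne a\in P_+$ and $0\ne z\in\fn$, then $r$ is regular.
\end{lem}

\begin{proof}
Use the grading of Lemma \ref{homog} with $D$ equal to the degree of the polynomial $a$. Let $r_0$ be the homogeneous component of $r$ of highest degree. Write $z=y+z'$, where $y\in\fb$ and $z'$ is a combination of brackets involving at least one $x_i$ and at least one $y_j$. Every component of $z'$ has degree greater than $D$. So $r_0$ is of type (i) if $z'\ne0$, and of type (ii) if $z'=0$.

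Let $W$ be a graded complement of $I_0=Ur_0U$, and consider
$$\Phi\colon W\oplus(W\otimes U)\to U,\qquad(\omega,\omega'\otimes u)\mapsto\omega+\omega'ru .$$
Give $\omega'\otimes u$ the degree $\deg\omega'+\deg r_0+\deg u$. Then $\Phi$ preserves the filtrations by degree, and the associated graded map is bijective by Lemma \ref{homog}. Hence $\Phi$ is bijective, and the highest component of every non-zero element of $WrU$ lies in $I_0$.

The right ideal $WrU$ contains $Ur=Wr+WrUr$, so it equals $I=UrU$. This proves (R3). Property (R2) for $r$ follows from (R2) for $r_0$ by taking highest components. Finally, let $0\ne\omega\in W$ have highest component $\omega_0$. Then $\omega_0(r_0)_P\notin I_0$. This element is therefore the highest component of $\omega r_P$, so $\omega r_P\notin I$. This proves (R1).
\end{proof}

\section{The Case of Congruence Factors}\label{cong}

For a word $w$ as in Theorem \ref{main}, put $w_i=a_1b_1\cdots a_{i-1}b_{i-1}$ and define elements of the integral group ring of $A*B$ by
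\begin{equation}\label{fox}
\delta=\sum_{i=1}^k w_i(a_i-1),\qquad \delta'=\sum_{i=1}^k w_ia_i(b_i-1).
\end{equation}
Then $w-1=\delta+\delta'$. The letters $a_i,b_i$ are allowed to be trivial. This section is devoted to the following result.

\begin{prop}\label{key}
Let $A$ and $B$ be copies of $\Gamma=\Gamma_n(p)$, and suppose that $\alpha\ne1$ and $\beta\ne1$. Then there is a homomorphism $\theta$ from $A*B$ to a group $Q$ such that $\theta(w)=1$, $\theta$ is injective on $A$ and on $B$, and right multiplication by $\theta(\delta)$ is injective on $\Z Q$.
\end{prop}

For $1\ne g\in\Gamma$, let $j(g)$ be the largest $j$ such that $g\equiv1\bmod qp^j$. Interchanging $A$ and $B$ exchanges $\delta$ and $\delta'$, whose images differ only in sign once $w$ is killed. So we may assume that
\begin{equation}\label{depth}
j(\beta)\le j(\alpha).
\end{equation}

Let $v$ be the $p$-adic valuation with $v(p)=1$. Fix a rational number $\tau$ with
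$$\frac1{p-1}<\tau<v(q),$$
and an element $\sigma$, algebraic over $\Q_p$, with $v(\sigma)=\tau$. Our parameter is a rational number $s$ with $0<s\le\tau$. Given $s$, choose an algebraic element $\rho$ with $v(\rho)=s$. Let $K=\Q_p(\sigma,\rho)$, with ring of integers $\cO$, uniformiser $\varpi$ and residue field $\F$.

Completions are $\varpi$-adic, and {\em reduction} means reduction modulo $\varpi$. In a complete torsion-free $\cO$-module, any lift of a basis of the reduction is a topological basis, and we write $v(z)$ for the least valuation of a coefficient of $z$. A linear map between two such modules is injective (or bijective) if its reduction is.

Since $\tau>1/(p-1)$, the series $\exp(\sigma z)$ converges for every $z$ in a complete torsion-free $\cO$-algebra, and
\begin{equation}\label{exp}
v(\exp(\sigma z)-1-\sigma z)>v(\sigma z)\qquad(z\ne0).
\end{equation}
The Campbell--Hausdorff formula gives $\exp(\sigma z)\exp(\sigma z')=\exp(\sigma z'')$, where $z''$ is a series in $z$, $z'$ and their iterated brackets whose coefficients lie in $\cO$ and tend to $0$ \cite[Ch.~II, \S8]{Bo}.

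\medskip\noindent{\bf The algebra for $A$.}
The group $\Gamma$ is uniform of dimension $d=n^2$ \cite{DDMS}. It has elements $g_1,\dots,g_d$ such that each $g\in\Gamma$ is uniquely of the form $g_1^{\lambda_1}\cdots g_d^{\lambda_d}$ with $\lambda\in\Z_p^d$. Put $u_i=g_i-1$. In multi-index notation, each element of the completed group algebra $\Lambda=\Z_p[[\Gamma]]$ is uniquely a series $\sum c_\nu u^\nu$ with $c_\nu\in\Z_p$, and
\begin{equation}\label{binom}
g=\sum_\nu\binom{\lambda}{\nu}u^\nu .
\end{equation}
Define $v_s(\sum c_\nu u^\nu)=\min_\nu(v(c_\nu)+s|\nu|)$. We use the following facts, valid for rational $s$ with $0<s<v(q)$ and all $h,h'\in\Lambda$ \cite[Section 4]{ST}:
\begin{equation}\label{ST}
v_s(hh')\ge v_s(h)+v_s(h'),\qquad v_s(u_iu_j-u_ju_i)>2s .
\end{equation}

Complete $K\otimes\Lambda$ with respect to $v_s$, and let $\cA$ be the subring on which $v_s\ge0$. With $x_i=u_i/\rho$, the monomials $x^\nu$ form a topological basis of $\cA$. By \eqref{ST}, the reduction of $\cA$ is the polynomial ring $P=\F[x_1,\dots,x_d]$. Formula \eqref{binom} embeds $A$ in $1+\rho\cA$, and the $K$-span of $A$ is dense in $K\otimes\cA$.

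\medskip\noindent{\bf The algebra for $B$.}
Let $\fg$ be the Lie algebra of matrices $(q/\sigma)M_n(\cO)$, with the basis $Y_1,\dots,Y_d$ obtained by multiplying the matrix units by $q/\sigma$. Let $\cB$ be the completion of its enveloping algebra. Since $v(q/\sigma)>0$, the reduction of $\fg$ is abelian, and the reduction of $\cB$ is the polynomial ring $S=\F[y_1,\dots,y_d]$.

For $b\in B$ the matrix $\log b$ lies in $qM_n(\Z_p)\subset\sigma\fg$. Taking its exponential in $\cB$ defines a map $B\to1+\sigma\cB$, which is a homomorphism by the Campbell--Hausdorff formula. By \eqref{exp},
\begin{equation}\label{vb}
v(b-1)=\tau+j(b)\qquad(1\ne b\in B).
\end{equation}
In particular this homomorphism is injective.

\medskip\noindent{\bf The coproduct.}
Both $\cA$ and $\cB$ are augmented over $\cO$. Let $R$ be the completion of their coproduct over $\cO$. It has a topological basis consisting of $1$ and the alternating products of non-constant monomials $x^\nu$ and $Y^\nu$. Its reduction is the algebra $U$ of Section \ref{graded}. There is a homomorphism $A*B\to1+\varpi R$, and we denote elements of $A*B$ and their images by the same symbols.

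We now choose the parameter so as to balance the two terms in
\begin{equation}\label{two}
w-1=(\alpha-1)+\alpha(\alpha^{-1}w-1).
\end{equation}

\begin{lem}\label{tie}
For some rational $s$ with $0<s\le\tau$, the elements $\alpha-1$ and $\alpha^{-1}w-1$ of $R$ have the same finite valuation.
\end{lem}

\begin{proof}
The group ring of $A*B$ is spanned by $1$ and the alternating products of elements $a-1$ and $b-1$. So each of its elements $h$ has an expansion $\sum c_mm$ in alternating products $m$ of monomials $u^\nu$ and $Y^\nu$, in which the coefficients are integers of $\Q_p(\sigma)$ and do not depend on $s$. If $|m|$ denotes the total degree of $m$ in the $u_i$, then
$$v(h)=\min_m\,(v(c_m)+s|m|).$$
When some $c_m$ is non-zero, only finitely many of these linear functions are relevant on any compact interval of positive real $s$. There $v(h)$ is a continuous piecewise linear function of $s$ with rational coefficients.

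First take $s=\tau$. The retraction $R\to\cB$ does not lower valuations and sends $\alpha^{-1}w$ to $\beta$. Hence $v(\alpha^{-1}w-1)\le\tau+j(\beta)$ by \eqref{vb}. On the other hand, $\alpha$ is a $p^{j(\alpha)}$-th power in $\Gamma$. For $g\in A$ we have $v(g-1)\ge\tau>1/(p-1)$, so the binomial theorem gives $v(g^p-1)\ge v(g-1)+1$. Thus $v(\alpha-1)\ge\tau+j(\alpha)$. By \eqref{depth},
$$v(\alpha^{-1}w-1)\le v(\alpha-1)\qquad\text{when }s=\tau .$$

Next let $s$ be small. The element $\alpha^{-1}w$ is a product of conjugates of elements of $B$, so $v(\alpha^{-1}w-1)\ge\tau$ for every $s$. Write $\alpha=g_1^{\lambda_1}\cdots g_d^{\lambda_d}$. Some $\lambda_i$ is non-zero, say of valuation $l$, and then $\binom{\lambda_i}{p^l}$ is a unit. By \eqref{binom}, $v(\alpha-1)\le sp^l$, which is less than $\tau$ for small $s$.

The two piecewise linear functions therefore agree at some rational $s\in(0,\tau]$.
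\end{proof}

Fix such an $s$. It may be too small for $A$ to be described by exponentials. Nevertheless, leading terms in the normal closure of $B$ are still Lie elements.

\begin{lem}\label{lie}
Let $h$ belong to the normal closure of $B$ in $A*B$, and let $c$ be a non-zero element of $\cO$ with $v(c)=v(h-1)$. Then the reduction of $(h-1)/c$ is a non-zero element of $\fn$.
\end{lem}

\begin{proof}
For $g\in A$ and $z\in R$ put $\Ad(g)z=gzg^{-1}$. Define $D_i\colon R\to R$ by
$$D_iz=(\Ad(g_i)z-z)/\rho=[x_i,z]\,g_i^{-1}.$$
The reduction of $D_i$ is $[x_i,-]$. Let $\fh_0$ be the smallest Lie $\cO$-subalgebra of $R$ which contains $\fg$ and is stable under all the $D_i$. Let $\fh$ be the set of sums $\sum_{m\ge0}\varpi^mz_m$ with $z_m\in\fh_0$. Then $\fh$ is a Lie subalgebra stable under the $D_i$, and $\fh=\fh_0+\varpi\fh$. By regrouping terms, $\fh$ is also closed under series whose coefficients lie in $\cO$ and tend to $0$.

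For $g=g_1^{\lambda_1}\cdots g_d^{\lambda_d}$ we have
\begin{equation}\label{ad}
\Ad(g)=\sum_\nu\binom{\lambda}{\nu}\rho^{|\nu|}D_1^{\nu_1}\cdots D_d^{\nu_d}.
\end{equation}
This is the binomial theorem when the $\lambda_i$ are non-negative integers, and follows in general by continuity. In particular $\Ad(g)$ preserves $\fh$.

Write $g_ig_j-g_jg_i=u_iu_j-u_ju_i=\sum c_\nu u^\nu$. Comparing \eqref{binom} with \eqref{ad} gives
$$\rho^2(D_iD_j-D_jD_i)=\sum_\nu c_\nu\rho^{|\nu|}D_1^{\nu_1}\cdots D_d^{\nu_d}.$$
By \eqref{ST}, every coefficient on the right has valuation greater than $2s$. Hence the $D_i$ commute on $\fh/\varpi\fh$. They act there as derivations, because
$$D_i[z,z']=[D_iz,z']+[z,D_iz']+\rho[D_iz,D_iz'].$$

We may therefore form the semidirect product $L'=(\fh/\varpi\fh)\rtimes\fa$, in which $x_i$ acts as $D_i$. There are Lie homomorphisms
$$L=\fa*\fb\longrightarrow L'\longrightarrow U,$$
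where the first uses $\fb=\fg/\varpi\fg$ and the second is induced by the inclusion $\fh\subset R$. The first is surjective by the definition of $\fh$. The composite is the inclusion of $L$ in $U$. So the second is injective. This shows that $\fh\cap\varpi R=\varpi\fh$, and that the image of $\fh$ in $U$ is $\fn$.

Finally, $h$ is a product of elements $aba^{-1}$ with $a\in A$ and $b\in B$. Each of these lies in $\exp(\sigma\fh)$, so $h=\exp(\sigma z)$ for some $z\in\fh$. By \eqref{exp}, $(h-1)/c$ and $\sigma z/c$ have the same non-zero reduction. Since $\fh\cap\varpi R=\varpi\fh$, we have $\sigma z/c\in\fh$, and the lemma follows.
\end{proof}

\begin{pfof}{Proposition \ref{key}}
Choose $c\in\cO$ whose valuation is the common value in Lemma \ref{tie}, and put $f=(w-1)/c\in R$. By \eqref{two} and Lemma \ref{lie}, the reduction of $f$ has the form $r=a+z$ with $0\ne a\in P_+$ and $0\ne z\in\fn$. By Lemma \ref{inhomog}, $r$ is regular.

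Take $W$ as in (R3). Lift a basis of $W$ containing $1$ to $R$, with $1$ lifted to $1$, and let $\widehat W$ be the closed span of the lifts. The map
$$\widehat W\oplus(\widehat W\mathbin{\widehat\otimes}R)\to R,\qquad(\omega,\omega'\otimes u)\mapsto\omega+\omega'fu,$$
is bijective, since its reduction is. So $R=\widehat W\oplus J$, where $J$ is the image of the second summand. Now $J$ is a closed right ideal, and it contains $Rf=\widehat Wf+Jf$. Thus $J$ is the closed two-sided ideal generated by $f$. It follows that $\bar R=R/J$ is complete and torsion-free, with reduction $U/UrU$.

Let $Q$ be the image of $A*B$ in the group of units of $\bar R$, and let $\theta\colon A*B\to Q$ be the natural map. Then $\theta(w)=1$. By (R2), the maps $\cA\to\bar R$ and $\cB\to\bar R$ have injective reductions. So $\theta$ is injective on $A$ and on $B$.

In $R$, the expansion of $\delta$ involves only basis elements ending in some $x^\nu$, and that of $\delta'$ involves only basis elements ending in some $Y^\nu$. Since $\delta+\delta'=cf$, the element $\delta/c$ lies in $R$ and has reduction $r_P$. By (R1), right multiplication by $\delta/c$, and hence by $\delta$, is injective on $\bar R$.

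It remains to show that $\Z Q\to\bar R$ is injective. Define a continuous linear map $\Delta\colon\cA\to\bar R\mathbin{\widehat\otimes}\bar R$ by
$$\Delta(x^\nu)=\prod_{i=1}^d(x_i\otimes1+1\otimes x_i+\rho\,x_i\otimes x_i)^{\nu_i}.$$
By \eqref{binom}, it sends each $g\in A$ to $g\otimes g$. It is therefore multiplicative, by density. The rule $Y\mapsto Y\otimes1+1\otimes Y$ for $Y\in\fg$ defines a continuous homomorphism on $\cB$, which sends each $b\in B$ to $b\otimes b$. Together these give a continuous homomorphism $\Delta$ on $R$. It sends $w$ to $1$, so it kills $f$, the target being torsion-free. Hence it is defined on $\bar R$, and $\Delta(g)=g\otimes g$ for all $g\in Q$.

Suppose that $Q$ is linearly dependent in $K\otimes\bar R$. Then $g=\sum\kappa_ih_i$ for some distinct elements $g,h_1,\dots,h_m$ of $Q$, where the $h_i$ are independent and the $\kappa_i$ are non-zero. Applying $\Delta$ gives
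$$\sum_{i,j}\kappa_i\kappa_j\,h_i\otimes h_j=\sum_i\kappa_i\,h_i\otimes h_i .$$
The elements $h_i\otimes h_j$ are independent, as one sees from their coordinates in a topological basis. So $m=1$ and $\kappa_1=1$, which contradicts $g\ne h_1$. Thus $\Z Q$ embeds in $\bar R$, as required.
\end{pfof}

\section{The Case of Arbitrary Factors}\label{general}

A system of equations over a group $C$, in any set of unknowns, is {\em independent} if its vectors of exponent sums, one for each equation, are linearly independent. We use the theorem that {\em every independent system over $C$ has a solution in a group containing $C$}. It is enough to know this for finite systems, since any consequence of a system involves only finitely many equations. For residually finite $C$ it follows from \cite{GR} (see \cite{Ho}), and for arbitrary $C$ it is the main theorem of \cite{OA}.

\begin{pfof}{Theorem \ref{main}}
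Let $A_0$ and $B_0$ be generated by the $a_i$ and by the $b_i$. If they inject into $G_0=(A_0*B_0)/N(w)$, then $G=A*_{A_0}G_0*_{B_0}B$ and we are done. So assume that $A=A_0$ and $B=B_0$.

Choose homomorphisms from $A$ and $B$ to $\Gamma_n(p)$ which do not kill $\alpha$ and $\beta$. Adding identity blocks lets us use the same $n$ for both. Apply Proposition \ref{key} to the image of $w$, compose, and replace $Q$ by the image of $A*B$. We obtain an epimorphism $\theta\colon A*B\to Q$ such that $\theta(w)=1$ and right multiplication by $\theta(\delta)$ is injective on $\Z Q$.

Let $X_A$ and $X_B$ be presentation complexes for $A$ and $B$. Join their base points by an edge and attach a $2$-cell along $w$, to obtain a complex $X$ with fundamental group $G$. Let $\widetilde X$ be the regular cover with group $Q$ determined by $\theta$, and let $Z$ be the preimage of $X_A\sqcup X_B$. The cells of $\widetilde X$ outside $Z$ form one free $Q$-orbit of edges and one of $2$-cells. Reading $w$, and using $\theta(w)=1$, we see that the relative boundary map $\Z Q\to\Z Q$ is right multiplication by
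$$\sum_{i=1}^k\bigl(\theta(w_ia_i)-\theta(w_ia_ib_i)\bigr)=\theta(\delta).$$
This map is injective.

Choose one vertex in each component of $Z$ and identify all the chosen vertices, to obtain a pair of connected complexes $(X',Z')$. The group $C=\pi_1(Z')$ is the free product of the fundamental groups of the components of $Z$. These are copies of $A\cap\ker\theta$ and $B\cap\ker\theta$. In particular, $C$ is residually finite when $A$ and $B$ are \cite{Gr}.

The group $\pi_1(X')$ is obtained from $C$ by adjoining an unknown for each edge outside $Z'$ and an equation for each $2$-cell outside $Z'$. The exponent sums of this system are given by the relative boundary map above, so the system is independent. Hence $C$ injects into $\pi_1(X')$. Consequently the fundamental group of each component of $Z$ injects into $\pi_1(\widetilde X)\le G$.

Thus no non-trivial element of $A\cap\ker\theta$ dies in $G$. The other non-trivial elements of $A$ survive in the quotient $Q$ of $G$. So $A$ injects into $G$, and the same argument applies to $B$.
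\end{pfof}

\end{document}
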